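\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator*{\av}{Av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Loose dilations on noncommutative $L^p$-spaces]
{Loose dilations of Schur multipliers and Markov operators on noncommutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{Large}Abstract:\end{Large}
Let $1<p<\infty$. We prove that every contractive Schur multiplier, and every Markov operator on a finite von Neumann algebra which commutes with its adjoint, dilates to a trace preserving automorphism acting on a noncommutative $L^p$-space, up to a constant depending only on $p$. In particular, all contractive Schur multipliers satisfy the noncommutative Matsaev inequality up to such a constant. We then show that for general Markov operators, Akcoglu's dilation theorem fails with every constant. There is a unital positive Schur multiplier composed with a permutation which, for $p\neq2$, has no bounded dilation on any quotient of a subspace of any noncommutative $L^q$-space, $1<q<\infty$.

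\bigskip

\section{Introduction}

By Akcoglu's dilation theorem \cite{AS}, the powers of a positive contraction $T$ on a commutative $L^p$-space, $1<p<\infty$, can be written as $T^k=QU^kJ$. Here $U$ is an invertible isometry of another $L^p$-space and $J,Q$ are contractions. Junge and Le Merdy \cite{JLM} showed that this statement is false on noncommutative $L^p$-spaces. Duquet \cite{Du} determined the unital positive Schur multipliers with a completely isometric dilation and found that there are exceptions already on $4\times4$ matrices.

Both obstructions rely on the rigidity of $L^p$-isometries. They give no information when $J$ and $Q$ are merely bounded, although this is all that is needed to transfer multiplier estimates from the shift to $T$. In this paper we decide whether Akcoglu's theorem holds in this isomorphic form. The answer is yes for Schur multipliers and no for general completely positive contractions. We first fix the terminology and review what is known.

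A tracial von Neumann algebra is a von Neumann algebra $M$ with a normal semifinite faithful trace $\tau$. We write $\langle x,y\rangle=\tau(y^*x)$ for the pairing between $L^p(M)$ and $L^{p'}(M)$, where $\frac1p+\frac1{p'}=1$, and adjoints refer to this pairing. We let $S^p_I=L^p(B(\ell^2(I)))$ and $[n]=\{1,\dots,n\}$. For a map $V$ between noncommutative $L^p$-spaces, $\|V\|_{cb}=\sup_n\|\Id_{S^p_n}\otimes V\|$. The Schur multiplier with symbol $m$ is $T_m\colon[x_{ij}]\mapsto[m_{ij}x_{ij}]$. It is called contractive if it is a contraction on $B(\ell^2(I))$.

\begin{definition}
A Markov operator on $M$ is a $w^*$-continuous, unital, completely positive and trace preserving map $T\colon M\to M$. It is absolutely dilatable if $T^k=\E U^k|_M$ for all $k\geq0$, where $U$ is a trace preserving $*$-automorphism of a larger tracial von Neumann algebra and $\E$ is the conditional expectation onto $M$.
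\end{definition}

All inclusions and conditional expectations here are trace preserving. A Markov operator $T$ is a complete contraction on each $L^p(M)$, and $T^*$ is again a Markov operator. The next notion is taken from \cite{ALM}.

\begin{definition}
Let $T$ be an operator on a Banach space $\X$. A loose dilation of $T$ on a Banach space $\Y$ consists of bounded maps $J\colon\X\to\Y$ and $Q\colon\Y\to\X$ and an invertible operator $U$ on $\Y$, with $\sup_{k\in\Z}\|U^k\|<\infty$, such that
$$
T^k=QU^kJ,\qquad k\geq0.
$$
Its constant is $\|J\|\,\|Q\|\sup_{k\in\Z}\|U^k\|^2$.
\end{definition}

Unital positive Schur multipliers with a real symbol are absolutely dilatable \cite{Ri,Ar}. From this Arhancet \cite{Ar} deduced Peller's noncommutative version of Matsaev's inequality for real contractive Schur multipliers. For a complex symbol, absolute dilatability means that $m_{ij}=\tau(v_i^*v_j)$ for some unitaries $v_i$ and a normalised trace $\tau$, and this can fail \cite{HM,DL}. It can also fail for Fourier multipliers \cite{LZ}. The main theorem of \cite{Du} says that the same condition on $m$ is necessary for a completely isometric dilation on $L^p$, for a single $p\ne2$. Convex combinations of Lamperti contractions are treated in \cite{HRW}, and loose dilations are known for Ritt operators with square function estimates \cite{ALM}. The latter result does not cover Schur multipliers, whose spectrum may be the whole closed disc. Finally, the noncommutative form of Akcoglu's maximal ergodic theorem was recently proved in \cite{Max}, by a method which avoids dilations.

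In Section \ref{sec:pos} we show that every unital positive Schur multiplier has a loose dilation in which $U$ is a trace preserving $*$-automorphism and $\|J\|_{cb}\|Q\|_{cb}\leq C_p$ (Theorem \ref{th:pos}). The same holds for every Markov operator on a finite von Neumann algebra with $TT^*=T^*T$, hence for all unital completely positive Fourier multipliers on discrete groups. Peller's inequality follows, up to $C_p$, for all contractive Schur multipliers (Corollary \ref{cor}).

In Section \ref{sec:neg} we show that the commutation assumption cannot be removed (Theorem \ref{th:neg}). There is a Markov operator $x\mapsto wT_m(x)w^*$ on $B(\ell^2)$, with $w$ a permutation matrix, whose action on $S^p$, $p\neq2$, has no loose dilation on any quotient of a subspace of a noncommutative $L^q$-space, $1<q<\infty$. No positivity or complete boundedness is required of the dilation. Section \ref{sec:multi} treats families of Schur multipliers.

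We will use the following standard facts; see \cite{PX}, and \cite{Ju} for \eqref{doob}. The $\varepsilon_l$ are independent random signs, and norms of random sums include the integration over the signs.
\begin{itemize}
\item For $2\leq q<\infty$, the noncommutative Khintchine inequality reads
\begin{equation}\label{khin}
\Big\|\sum\varepsilon_lx_l\Big\|_q\approx_q\max\Big\{\Big\|\sum x_l^*x_l\Big\|_{q/2}^{1/2},\ \Big\|\sum x_lx_l^*\Big\|_{q/2}^{1/2}\Big\}.
\end{equation}
\item For $2\leq q\leq\infty$, and with the usual trace on matrices,
\begin{equation}\label{entries}
\|[x_{ij}]\|_q^2\leq\sum\|x_{ij}\|_q^2.
\end{equation}
\item For $1<q<\infty$, the space $L^q(N)$ is $K$-convex, that is, the Rademacher projection is bounded on $L^q(N)$-valued functions. Noncommutative martingale differences are unconditional in $L^q(N)$.
\item For $1\le q<\infty$, a monotone sequence of conditional expectations $\E_l$ and $y_l\geq0$,
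\begin{equation}\label{doob}
\Big\|\sum\E_ly_l\Big\|_q\leq C_q\Big\|\sum y_l\Big\|_q.
\end{equation}
\end{itemize}

\section{Schur multipliers and operators commuting with their adjoint}\label{sec:pos}

Throughout this section we are in one of the following two cases.
\begin{itemize}
\item[(a)] $M=B(\ell^2(I))$ for some set $I$, and $T$ is a unital positive Schur multiplier.
\item[(b)] The trace of $M$ is normalised, and $T$ is a Markov operator with $TT^*=T^*T$.
\end{itemize}
In both cases $T$ is a normal contraction of the Hilbert space $L^2(M)$. We set $R=T^*T$, and for $n\geq0$ we write $T^{[n]}=T^n$ and $T^{[-n]}=T^{*n}$. The letter $C$ denotes absolute constants.

Although $T^{[n]}$ need not be absolutely dilatable, it becomes so after a controlled damping which leaves its phase unchanged.

\begin{lemma}\label{lem:round}
There is a continuous function $h\colon[0,1]\to[0,1]$, with $1-h(t)\leq C(1-t)^{1/2}$, for which the following holds. There exist tracial von Neumann algebras $N=N_0\supset N_1\supset\dots\supset M$ and unitaries $u_{l,n}\in N_l$, for $l\geq0$ and $n\in\Z$, such that
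\begin{equation}\label{round}
\E_{N_{l+1}}(u_{l,n}^*\,x\,u_{l,n})=S_nx,\qquad x\in M,\qquad\text{where } S_n=T^{[n]}h(R^{|n|}).
\end{equation}
In case (a), $N=L^\infty(\Omega_0)\overline\otimes M$ for a probability space $\Omega_0$, and the $u_{l,n}$ are diagonal.
\end{lemma}

\begin{proof}
Fix $n$ and let $V=T^{[n]}$, so that $V^*V=R^{|n|}$.

In case (a), let $m$ be the symbol of $V$. Take a circularly symmetric complex Gaussian family $(\gamma_i)_{i\in I}$ with $\int\overline{\gamma_i}\gamma_j=m_{ij}$. A formula of Haagerup \cite{Ha} states that
$$
\int\frac{\overline{\gamma_i}\gamma_j}{|\gamma_i\gamma_j|}=m_{ij}\,h(|m_{ij}|^2),\qquad h(t)=\int_0^{\pi/2}\frac{\cos^2\theta}{(1-t\sin^2\theta)^{1/2}}\,d\theta.
$$
The integrand lies between $\cos\theta-\sqrt{1-t}$ and $\cos\theta$, which gives the estimate on $h$. We let $u_{l,n}=\mathrm{diag}(\gamma_i/|\gamma_i|)$, using independent families for different pairs $(l,n)$. The algebra $N_l$ is generated by $M$ and the variables whose first index is at least $l$.

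In case (b), consider the selfadjoint Markov operator $\eta(x,y)=(V^*y,Vx)$ on $A=M\oplus M$. Let $\ell$ be the creation operator on the full Fock module associated with $\eta$. It satisfies $\ell^*a\ell=\eta(a)$ for $a\in A$, and $\ell^*$ vanishes on the vacuum submodule $A$. Let $s=\ell+\ell^*$. Since $\eta$ is selfadjoint, the vacuum expectation $\E_A$ composed with the trace of $A$ is a faithful normal trace on the von Neumann algebra $\mathcal A$ generated by $A$ and $s$ \cite{Sh}.

Let $p_j$ be the orthonormal polynomials of the semicircle law, so that $tp_j=p_{j+1}+p_{j-1}$. As $\ell^*\ell=1$, the operators $p_j(s)$ and $\ell^j$ agree on the vacuum. Hence
$$
\E_A(p_j(s)\,a\,p_k(s))=\delta_{jk}\,\eta^j(a).
$$
In particular $s$ has the semicircle distribution, and $v=\mathrm{sgn}(s)$ is a unitary. We have $\mathrm{sgn}=\sum_{j\geq0}c_jp_{2j+1}$, where $\sum c_j^2=1$ and
$$
c_j=\frac4\pi\int_0^{\pi/2}\sin((2j+2)\theta)\sin\theta\,d\theta=O(1/j).
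$$
Put $h(t)=\sum c_j^2t^j$. Then $1-h(t)\leq\sum c_j^2\sqrt{j(1-t)}\leq C\sqrt{1-t}$, and
$$
\E_A(v(x,0)v)=\sum_jc_j^2\,\eta^{2j+1}(x,0)=(0,Vh(V^*V)x)=(0,S_nx).
$$
For $x=1$, comparison of the $L^2$-norms gives $v(1,0)v=e$, where $e=(0,1)$. Thus $x\mapsto v(x,0)v$ and $x\mapsto(0,x)$ are unital embeddings of $M$ into $e\mathcal Ae$ which preserve the normalised traces. The operator $S_n$ is the first one followed by the adjoint of the second. By \cite[Theorem 4.4]{HM}, an operator with such a factorisation is absolutely dilatable.

Taking the crossed product by the dilating automorphism, we get a finite algebra $N_{l,n}\supset M$ and a unitary $u_{l,n}\in N_{l,n}$ with $\E_M(u_{l,n}^*xu_{l,n})=S_nx$. Let $N$ be the free product of all the $N_{l,n}$ amalgamated over $M$, and let $N_l$ be generated by the $N_{l',n}$ with $l'\geq l$. By freeness, $\E_{N_{l+1}}=\E_M$ on $N_{l,n}$.
\end{proof}

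The next lemma is an instance of the bootstrap method of Nagel, Stein and Wainger \cite{NSW}. See \cite{HWW} for other noncommutative uses of this method.

\begin{lemma}\label{lem:boot}
Let $(\E_l)_{l\geq0}$ be a decreasing sequence of conditional expectations on a tracial von Neumann algebra $N$, with $\E_0=\Id$. Let $\E_\infty$ be its strong limit on $L^2(N)$ and let $d_i=\E_i-\E_{i+1}$. Let $\E$ be another conditional expectation, let $B_l$ be Markov operators on $N$, and set $\Delta_l=B_l-\E_l\E$. Assume that on $L^2(N)$,
$$
\Delta_l\E_\infty=\E_\infty\Delta_l=0\quad\text{and}\quad\|\Delta_ld_i\|+\|d_i\Delta_l\|\leq C2^{-|l-i|/4}.
$$
Then for $1<p<\infty$ and all finite sums,
\begin{equation}\label{sq}
\Big\|\sum_l\varepsilon_l\Delta_lx\Big\|_p\leq C_p\|x\|_p.
\end{equation}
\end{lemma}

\begin{proof}
We treat the families $(\Delta_l)$ and $(\Delta_l^*)$ together. Both have the form $B_l-B'_l$ with Markov operators $B_l,B_l'$, where $B'_l$ is $\E_l\E$ or $\E\E_l$. In either case, \eqref{doob} holds with $B_l'$ in place of $\E_l$.

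Write $\sum_l\varepsilon_l\Delta_l=\sum_{j\in\Z}W_j$, where $W_j=\sum_l\varepsilon_l\Delta_ld_{l+j}$ and $d_i=0$ for $i<0$. By orthogonality, $\|W_j\|_{2\to2}\leq C2^{-|j|/4}$. So \eqref{sq} holds on $L^2$.

Suppose that \eqref{sq} holds for both families on $L^{p'}$, for some $p\geq2$. By duality,
$$
\Big\|\sum\Delta_ly_l\Big\|_p\leq C_p\Big\|\sum\varepsilon_ly_l\Big\|_p.
$$
If $y_l\geq0$, then $-\sum y_l\leq\sum\varepsilon_ly_l\leq\sum y_l$, so the last norm is at most $\|\sum y_l\|_p$. Consequently $\|\sum B_ly_l\|_p\leq C_p\|\sum y_l\|_p$. The Kadison--Schwarz inequality $|B_lx|^2\leq B_l(|x|^2)$ and \eqref{khin} now give
$$
\Big\|\sum\varepsilon_lB_lx_l\Big\|_{q}\leq C_q\Big\|\sum\varepsilon_lx_l\Big\|_{q},\qquad q=2p.
$$
The same estimate holds for $B'_l$, hence for $\Delta_l$, and likewise for $\Delta_l^*$. By duality and $K$-convexity, it also holds for both families on $L^{q'}$.

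By unconditionality of martingale differences, the $W_j$ are therefore uniformly bounded on $L^q$ and $L^{q'}$. Interpolating with the $L^2$ bound and summing over $j$, we get \eqref{sq} for both families and all exponents strictly between $(2p)'$ and $2p$. We start from $p=2$ and iterate.
\end{proof}

Let $\Z_2$ be the group of dyadic integers $\omega=\sum_{i\geq0}\omega_i2^i$, with its Haar probability measure. Let $j_l(\omega)\in[0,2^l)$ be the residue of $\omega$ modulo $2^l$. We set
$$
\nu_0=0,\qquad\nu_l(\omega)=2^{l-1}-j_l(\omega)\quad(l\geq1),\qquad n_l=\nu_{l+1}-\nu_l.
$$
Thus $\nu_l$ is the signed distance from $\omega$ to the midpoint of its dyadic interval of length $2^l$. We have $n_0=1-\omega_0$ and $n_l=(1-2\omega_l)2^{l-1}$ for $l\geq1$, so $n_l$ depends only on the digit $\omega_l$. With the unitaries of Lemma \ref{lem:round}, define
$$
w_l(\omega)=u_{0,n_0}u_{1,n_1}\cdots u_{l-1,n_{l-1}},\qquad\pi_l^\omega(x)=w_l(\omega)\,x\,w_l(\omega)^*,\qquad x\in M.
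$$
Finally, let $\rho_l=R^{2^l}$ and $D_l=(1-\rho_l)^{1/2}$. The Taylor coefficients of $1-\sqrt{1-t}$ are nonnegative and have sum $1$. Hence $1-D_l$ is a Markov operator.

\begin{lemma}\label{lem:square}
Let $\omega\in\Z_2$ and let $F$ be a finite set of integers $l\geq3$. For $l\in F$, let $k_l\in[0,2^l]$ be an integer with $|\nu_l|+2k_l\geq2^{l-3}$. Then for $1<p<\infty$, the map
$$
x\longmapsto\sum_{l\in F}\varepsilon_l\,\pi_l^\omega\big(T^{[\nu_l]}R^{k_l}D_lx\big)
$$
has completely bounded norm at most $C_p$ on $L^p(M)$.
\end{lemma}

\begin{proof}
We drop $\omega$ from the notation. The algebras $w_lN_lw_l^*$ decrease, because $u_{l,n_l}\in N_l$. Let $\E_l$ be the corresponding conditional expectations, and let $\E$ be the one onto $M$. By \eqref{round},
\begin{equation}\label{tower}
\E_i\pi_l=\pi_iS_{n_{i-1}}\cdots S_{n_l}\quad(i>l),\qquad\E_i\pi_l=\pi_l\quad(i\leq l).
\end{equation}
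In particular $\E_l\E=\pi_l\Phi_l\E$, where $\Phi_l=S_{n_{l-1}}\cdots S_{n_0}$.

For $l\in F$, let $G_l$ be one of the Markov operators $T^{[\nu_l]}R^{k_l}$ and $T^{[\nu_l]}R^{k_l}(1-D_l)$. For $l\notin F$, let $G_l=\Phi_l$. We check that Lemma \ref{lem:boot} applies to $B_l=\pi_lG_l\E$, that is, to $\Delta_l=\pi_l(G_l-\Phi_l)\E$. Its hypotheses are unchanged by tensoring with a matrix algebra. The result then follows by subtracting the estimates for the two choices of $G_l$.

We use the spectral theorem for $T$ on $L^2(M)$, with variable $re^{\mathrm i\theta}$. The operators $S_{n_i}$, $\Phi_l$ and $G_l$ correspond to functions
$$
e^{\mathrm in_i\theta}\sigma_i(r),\qquad e^{\mathrm i\nu_l\theta}\varphi_l(r),\qquad e^{\mathrm i\nu_l\theta}\gamma_l(r).
$$
Here $\sigma_i(r)=r^{|n_i|}h(r^{2|n_i|})$, $\varphi_l=\sigma_0\cdots\sigma_{l-1}$ and $0\leq\gamma_l\leq1$. The essential point is that $\Phi_l$ and $G_l$ have the same phase.

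Put $t_l=2^l(1-r)$ and $\psi_l=\min(t_l,t_l^{-1})^{1/2}$. From the bound on $h$ and the inequalities $1-\sqrt{n(1-r)}\leq r^n\leq e^{-n(1-r)}$, we get
$$
1-\sigma_l,\ \ 1-\varphi_l,\ \ 1-\gamma_l\ \leq\ Ct_l^{1/2},\qquad\qquad\sigma_{l-1},\ \ \varphi_l,\ \ \gamma_l\ \leq\ Ct_l^{-1/2}.
$$
The upper bound for $\gamma_l$ uses the assumption on $k_l$. It follows that $|\gamma_l-\varphi_l|\leq C\psi_l$.

By \eqref{tower}, $d_i\pi_l=0$ for $i<l$. For $i\geq l$, the operator $\pi_l^*d_i\pi_l$ corresponds to the function $\sigma_l^2\cdots\sigma_{i-1}^2(1-\sigma_i^2)$. This function is at most $C\psi_i$ if $i>l$ or $i=l=0$. Note also that $\|\Delta_ld_i\|=\|d_i\pi_0(G_l-\Phi_l)^*\|$. Hence for $i\neq l$,
$$
\|d_i\Delta_l\|+\|\Delta_ld_i\|\leq C\sup_r\psi_l\,\psi_i^{1/2}\leq C2^{-|l-i|/4}.
$$
The case $i=l$ is trivial. Lastly, $\pi_l^*\E_\infty\pi_l$ corresponds to the indicator function of $\{r=1\}$, a set on which $\gamma_l=\varphi_l$. This gives $\E_\infty\Delta_l=0$, and the same observation for $\pi_0$ gives $\Delta_l\E_\infty=0$.
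\end{proof}

We come to the first main result. The idea of building $J$ and $Q$ from square functions goes back to \cite{FW,ALM}. There the operator is analytic. Here no analyticity is available, and the embeddings $\pi_l^\omega$ serve to keep track of the phase of $T$.

\begin{theorem}\label{th:pos}
Assume (a) or (b). There exist a tracial von Neumann algebra $N'$ and a trace preserving $*$-automorphism $U$ of $N'$ with the following property. For every $1<p<\infty$, there are maps $J\colon L^p(M)\to L^p(N')$ and $Q\colon L^p(N')\to L^p(M)$ such that
$$
T^k=QU^kJ\quad(k\geq0)\qquad\text{and}\qquad\|J\|_{cb}\|Q\|_{cb}\leq C_p,
$$
where $C_p$ depends only on $p$. In case (a), $N'=L^\infty(\Omega')\overline\otimes B(\ell^2(I))$ for a $\sigma$-finite measure space $\Omega'$, and $J,U,Q$ are bimodule maps over the diagonal matrices.
\end{theorem}

\begin{proof}
We first construct an automorphism. Let $\Omega=\Z_2\times\{\pm1\}^{\N\times\Z}$ with the product probability measure. Define $\vartheta(\omega,\varepsilon)=(\omega+1,\varepsilon')$, where $\varepsilon'_{l,i}=\varepsilon_{l,i+1}$ if $j_l(\omega)=2^l-1$ and $\varepsilon'_{l,i}=\varepsilon_{l,i}$ otherwise. This map is invertible and measure preserving. Write $\varepsilon_l=\varepsilon_{l,0}$, and for $k\geq0$ let
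$$
Z_{l,k}=\{\omega\in\Z_2:\ j_l(\omega)+k<2^l\}.
$$
For fixed $\omega$, the mean of $\varepsilon_l\cdot(\varepsilon_{l'}\circ\vartheta^k)$ is $1$ if $l=l'$ and $\omega\in Z_{l,k}$, and it is $0$ otherwise.

If $\omega\in Z_{l,k}$, then $\omega$ and $\omega+k$ have the same digits of rank at least $l$. So the unitary $c_k(\omega)=w_l(\omega+k)w_l(\omega)^*$ does not depend on the choice of such an $l$. It is defined almost everywhere, and $c_{k+1}(\omega)=c_1(\omega+k)c_k(\omega)$. Hence there is a trace preserving $*$-automorphism $U_1$ of $L^\infty(\Omega)\overline\otimes N$ such that
$$
(U_1^kf)(\vartheta^k(\omega,\varepsilon))=c_k(\omega)f(\omega,\varepsilon)c_k(\omega)^*,\qquad k\geq0.
$$

Next we define two square functions. For $l\geq3$, let $o_l(\omega)=\lfloor j_l(\omega)/2^{l-3}\rfloor\in\{0,\dots,7\}$, and write $\nu_l^+=\max(\nu_l,0)$. Let $a_l(\omega)=T^{[\nu_l]}D_l$ if $o_l=2$, and $a_l(\omega)=0$ otherwise. Let
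$$
b_l(\omega)=\begin{cases}
0&\text{if }o_l\in\{0,1\},\\
T^{[\nu_l]}R^{2^l-\nu_l^+}D_l&\text{if }o_l\in\{2,3,4\},\\
T^{[\nu_l]}(1+\rho_l)D_l&\text{if }o_l\in\{5,6\},\\
\frac12T^{[\nu_l]}(1+\rho_l)D_l&\text{if }o_l=7.
\end{cases}
$$
We set
$$
J_1x=\sum_{l\geq3}\varepsilon_l\,\pi_l^\omega(a_l(\omega)x),\qquad J_1'y=\sum_{l\geq3}\varepsilon_l\,\pi_l^\omega(b_l(\omega)y).
$$
We have $\nu_l>2^{l-3}$ if $o_l=2$, and $\nu_l\leq-2^{l-3}$ if $o_l\geq5$. So for each $\omega$, the partial sums split into boundedly many sums covered by Lemma \ref{lem:square}. These partial sums form bounded martingales with values in a reflexive space, hence they converge. Thus $J_1$ and $J_1'$ map $L^p(M)$ into $L^p(\Omega;L^p(N))$ with completely bounded norm at most $C_p$, for all $1<p<\infty$.

Let $Q_1=8(J_1')^*$. The properties of $\vartheta$ and $c_k$ give, in the weak sense,
\begin{equation}\label{sum}
Q_1U_1^kJ_1=\sum_{l\geq3}8\int_{Z_{l,k}}b_l(\omega+k)^*a_l(\omega)\,d\omega.
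\end{equation}
We compute the $l$-th term. Let $\omega\in Z_{l,k}$ with $o_l(\omega)=2$. Then $\nu=\nu_l(\omega)$ is positive, $\nu_l(\omega+k)=\nu-k$, and
$$
(T^{[\nu-k]})^*T^\nu=R^{(\nu-k)^+}T^k.
$$
Write $o_l(\omega+k)=2+i$. Then $b_l(\omega+k)^*a_l(\omega)$ is $T^k(1-\rho_l)$ multiplied by $\rho_l$ if $i\in\{0,1,2\}$, by $1+\rho_l$ if $i\in\{3,4\}$, and by $\frac12(1+\rho_l)$ if $i=5$. Counting residues, the set of such $\omega$ with a given $i$ has measure $\frac18\Lambda_i$, where $\Lambda_i=(1-|k2^{3-l}-i|)^+$.

Let $\chi_l(k)=\Lambda_0+\Lambda_1+\Lambda_2$. As a function of $k2^{3-l}\geq0$, it equals $1$ on $[0,2]$, is affine on $[2,3]$ and vanishes afterwards. It follows that $\Lambda_3+\Lambda_4+\frac12\Lambda_5=\chi_{l+1}(k)-\chi_l(k)$. Since $\rho_l^2=\rho_{l+1}$, the $l$-th term of \eqref{sum} is
$$
T^k(1-\rho_l)\big[\chi_l\rho_l+(\chi_{l+1}-\chi_l)(1+\rho_l)\big]=T^k\big[\chi_{l+1}(1-\rho_{l+1})-\chi_l(1-\rho_l)\big],
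$$
with $\chi_l=\chi_l(k)$. The sum telescopes. Let $P_\infty$ be the strong limit of $R^n$ on $L^2(M)$. We obtain
\begin{equation}\label{three}
T^k=Q_1U_1^kJ_1+T^kP_\infty+1_{\{k\leq2\}}T^k(1-R^8),\qquad k\geq0,
\end{equation}
first on $L^2(M)$ and then on $L^p(M)$ by density.

It remains to dilate the last two terms. In case (b), $P_\infty$ is the conditional expectation onto the fixed point algebra of $R$. On this algebra $T$ has the completely positive inverse $T^*$, so it is a $*$-automorphism $U_2$. In case (a), with $T=T_m$, the condition $|m_{ij}|=1$ is an equivalence relation, and $P_\infty$ is the compression to its classes. On each class $m_{ij}=\lambda_i\overline{\lambda_j}$ with $|\lambda_i|=1$, and we let $U_2$ be the conjugation by $\mathrm{diag}(\lambda_i)$. In both cases $T^kP_\infty=U_2^kP_\infty$.

The last term of \eqref{three} equals $Q_3U_3^kJ_3$. Here $U_3$ is the shift on $\ell^\infty(\Z)\overline\otimes M$, $J_3x=\delta_0\otimes x$ and $Q_3f=\sum_{k=0}^2T^k(1-R^8)f(k)$. The direct sum of the three dilations has all the required properties.
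\end{proof}

For real symbols, the next inequality holds with constant $1$ by \cite{Ar}.

\begin{corollary}\label{cor}
Let $1<p<\infty$ and let $T_m$ be any contractive Schur multiplier on $B(\ell^2(I))$. Then $T_m\colon S^p_I\to S^p_I$ has a loose dilation on a noncommutative $L^p$-space, with $U$ a trace preserving $*$-automorphism and $\|J\|_{cb}\|Q\|_{cb}\leq C_p$. If $\mathcal S$ denotes the shift on $\ell^p$, then every polynomial $\varphi$ satisfies
$$
\|\varphi(T_m)\|_{cb,\,S^p_I\to S^p_I}\leq C_p\,\|\varphi(\mathcal S)\otimes\Id_{S^p}\|_{\ell^p(S^p)\to\ell^p(S^p)}.
$$
\end{corollary}

\begin{proof}
There are unit vectors $\xi_i,\eta_j$ in a Hilbert space with $m_{ij}=\langle\xi_i,\eta_j\rangle$; see \cite[Chapter 8]{Pa}. So $T_m$ is a corner of the unital positive Schur multiplier given by the Gram matrix of all these vectors, and Theorem \ref{th:pos} applies. Any isometry $U$ of a Banach space $\Y$ satisfies $\|\varphi(U)\|\leq\|\varphi(\mathcal S)\otimes\Id_\Y\|_{\ell^p(\Y)\to\ell^p(\Y)}$; see \cite[Section 2]{Ar}. We apply this to the matrix amplifications of the dilation. They act on $L^p$-spaces with values in a Schatten class $S^p$, and Fubini's theorem concludes the proof.
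\end{proof}

\section{General Markov operators}\label{sec:neg}

The counterexample applies a different Schur multiplier at each time step. These multipliers are copies of a single one, acting on different tensor factors. We first show that the phase of its symbol is hard to approximate by unitaries (Lemma \ref{lem:BL}). We then extend this obstruction from unitaries to arbitrary bounded families in $L^4$ (Lemmas \ref{lem:prod} to \ref{lem:ramsey}). Finally we extract such a family from a loose dilation (Lemma \ref{lem:extract}) and reach a contradiction.

Let $d\geq16$, $\Sigma=(\Z/d\Z)^2$ and $H=\{(0,0),(1,0),(0,1)\}\subset\Sigma$. For $z=(a,b)\in\Sigma$ and $h\in H$, let $\chi(z,h)=e^{2\pi\mathrm ia/d}$ if $h=(0,1)$, and $\chi(z,h)=1$ otherwise. On vector valued functions on $\Sigma$ we define
$$
XF(a,b)=F(a+1,b),\qquad YF(a,b)=e^{2\pi\mathrm ia/d}F(a,b+1),\qquad P=\tfrac13(1+X+Y).
$$
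Then $XY=e^{2\pi\mathrm i/d}YX$ and $PF(z)=\av_{h\in H}\chi(z,h)F(z+h)$, where $\av$ denotes the uniform average.

The sets $\Sigma^n$ carry the uniform probability measure, and norms of functions on them include the integration. For $B\subset[n]$, the operator $P_B$ applies $P$ in each variable $z_k$ with $k\in B$, and $\A_B$ is the average over these variables. For sets of integers, $\alpha<\beta$ means that every element of $\alpha$ is smaller than every element of $\beta$. We write $\widehat\alpha$ for the interval $[\min\alpha,\max\alpha]$.

Let $\xi\in\ell^2(\Z/d\Z)$ be the unit vector proportional to $(\sqrt d-|x|)^+$, where $-d/2<x\leq d/2$. Put
$$
\xi_{(a,b)}(x)=e^{2\pi\mathrm ibx/d}\xi(x-a),\qquad m(v,z)=\sum_x\xi_v(x)\overline{\xi_z(x)}.
$$
The matrix $m$ is positive semidefinite with unit diagonal. For $h\in H$, the number $\chi(z,h)m(z,z+h)$ equals $1$, $\sum_x\xi(x)\xi(x-1)$ or $\sum_x\cos(2\pi x/d)\xi(x)^2$. Hence, for an absolute constant $C_0\geq1$,
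\begin{equation}\label{coh}
1-C_0/d\leq\chi(z,h)\,m(z,z+h)\leq1,\qquad z\in\Sigma,\ h\in H.
\end{equation}

The first lemma shows that unitaries cannot achieve this rate $1/d$. It is a tracial form of the finite Balian--Low theorem of Nitzan and Olsen \cite{NO}. The proof uses a commutator, in the spirit of Battle \cite{Ba}.

\begin{lemma}\label{lem:BL}
There are numbers $\kappa_d\in[0,1]$, with $d\kappa_d\to\infty$, such that the following holds. For every unital $C^*$-algebra with a tracial state and every function $u$ from $\Sigma$ to its unitary group,
$$
\|Pu\|_2^2\leq1-\kappa_d.
$$
\end{lemma}

\begin{proof}
Let $X_j=X^{2^j}$ and $Y_j=Y^{2^j}$, and set
$$
D_j^2=\|(X_j-1)u\|_2^2+\|(Y_j-1)u\|_2^2,\qquad G_j^2=\|(X_j-1)^2u\|_2^2+\|(Y_j-1)^2u\|_2^2.
$$
Expanding the square gives $\|Pu\|_2^2\leq1-D_0^2/9$. So it suffices to show that $dD_0^2\to\infty$ uniformly in $u$. By the parallelogram law, $D_{j+1}^2+G_j^2=4D_j^2$. Therefore
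\begin{equation}\label{par}
D_j\leq2^jD_0\qquad\text{and}\qquad\sum_{j\geq0}4^{-j-1}G_j^2\leq D_0^2.
\end{equation}

Let $V\in\{X_j,X_j^*\}$ and $W\in\{Y_j,Y_j^*\}$. Consider the pointwise products $a=u^*(Vu)-1$ and $b=u^*(Wu)-1$. Since $Vu$ and $V^*u$ take unitary values,
$$
0\leq-\operatorname{Re}a\leq\operatorname{Re}\big(u^*(2u-Vu-V^*u)\big).
$$
Thus $\|\operatorname{Re}a\|_2\leq G_j$, and similarly $\|\operatorname{Re}b\|_2\leq G_j$. The trace of a product of two selfadjoint elements is real, so
$$
|\operatorname{Im}\langle(V-1)u,(W-1)u\rangle|=|\langle\operatorname{Im}a,\operatorname{Re}b\rangle-\langle\operatorname{Re}a,\operatorname{Im}b\rangle|\leq2D_jG_j.
$$

With $\theta_j=2\pi4^j/d$, the commutator of $X_j-1$ and $Y_j-1$ is $(e^{\mathrm i\theta_j}-1)Y_jX_j$. We apply this identity to $u$, pair with $u$ and take imaginary parts. As $|\langle Y_jX_ju,u\rangle-1|\leq2D_j$, we get
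$$
\sin\theta_j\leq4D_jG_j+2\theta_jD_j.
$$
If $\theta_j\leq1$ and $2^jD_0\leq\frac18$, this yields $\theta_j/2\leq4\cdot2^jD_0G_j$, that is, $\pi/(8d)\leq2^{-j-1}G_jD_0$. Let $\ell$ be the number of such $j\geq0$. By \eqref{par}, $dD_0^2\geq\pi\sqrt\ell/8$. If $dD_0^2$ stayed bounded along a sequence with $d\to\infty$, then $\ell$ would tend to infinity, which is a contradiction.
\end{proof}

In the next three lemmas we fix $d$, an integer $L\geq1$ and $\eta>0$. We write $\kappa=\kappa_d$.

\begin{lemma}\label{lem:prod}
There is an integer $n$ with the following property. Let $U_1,\dots,U_n$ be functions from $\Sigma$ to the unitary group of a von Neumann algebra with a normalised trace $\tau$, and let $F(z)=U_1(z_1)\cdots U_n(z_n)$. Then there is $B\subset[n]$ with $|B|=L$ and
$$
\|P_BF\|_2^2\leq(1-\kappa)^L+\eta.
$$
\end{lemma}

\begin{proof}
For $0\leq\rho\leq1$ and a unitary valued function $U$, let $\mathrm{var}(\rho,U)$ be the variance in $L^2(\tau)$ of $z\mapsto U(z)^*\rho U(z)$. We claim that there is $\epsilon>0$ such that $\mathrm{var}(\rho,U)\leq\epsilon$ implies
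\begin{equation}\label{step}
\av_z\tau\big(PU(z)^*\,\rho\,PU(z)\big)\leq(1-\kappa)\tau(\rho)+\eta/L.
\end{equation}
Otherwise a tracial ultraproduct provides $\rho$ and $U$, with zero variance, for which the left side exceeds $(1-\kappa)\tau(\rho)$. Then $\rho$ commutes with the unitaries $u(z)=U(z)U(0)^*$, so $\tau(\rho\,\cdot)$ is a trace on the $C^*$-algebra they generate. This contradicts Lemma \ref{lem:BL}.

We select $B$ inductively, starting from $\rho_0=1$. At step $k$, we put $k$ in $B$ if fewer than $L$ indices have been selected and $\mathrm{var}(\rho_{k-1},U_k)\leq\epsilon$. Let $V_k=PU_k$ if $k$ is selected and $V_k=U_k$ if not, and let $\rho_k=\av_zV_k(z)^*\rho_{k-1}V_k(z)$. Then $0\leq\rho_k\leq1$.

If $k$ is not selected, then $\tau(\rho_k)=\tau(\rho_{k-1})$ and $\|\rho_k\|_2^2=\|\rho_{k-1}\|_2^2-\mathrm{var}(\rho_{k-1},U_k)$. So until $L$ indices have been selected, at most $1/\epsilon$ consecutive indices can be rejected. With $n=L(\lceil1/\epsilon\rceil+1)$ we get $|B|=L$. Since $\|P_BF\|_2^2=\tau(\rho_n)$, the result follows from \eqref{step}.
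\end{proof}

We will use Raynaud's theorem \cite{Ra}. It states that the ultraproducts $\prod_{\mathcal U}L^r(N_i)$, $1\leq r<\infty$, are the Haagerup $L^r$-spaces of a single von Neumann algebra, compatibly with products and adjoints. The way a finite trace is obtained from a commuting density in the next proof follows \cite{Du}.

\begin{lemma}\label{lem:stab}
Let $n$ be as in Lemma \ref{lem:prod}. There is $\epsilon>0$ with the following property. Let $N$ be a tracial von Neumann algebra and let $\phi_0,\dots,\phi_n$ be functions from $\Sigma^n$ to the unit ball of $L^4(N)$. Assume that the numbers
$$
\|\A_K(\phi_j\phi_{j'}^*)\|_2^2,\qquad0\leq j\leq j'\leq n,\quad K\subset[n]\setminus(j,j'],
$$
all lie in an interval of length $\epsilon$. Then there is $B\subset[n]$ with $|B|=L$ and
$$
\|P_B(\phi_0\phi_n^*)\|_2^2\leq(1-\kappa)^L+2\eta.
$$
\end{lemma}

\begin{proof}
Suppose not. An ultraproduct gives functions $\phi_j$ with values in the unit ball of a Haagerup space $L^4(\mathcal M)$, for which the above numbers are all equal and $\|P_B(\phi_0\phi_n^*)\|_2^2\geq(1-\kappa)^L+2\eta$ whenever $|B|=L$.

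Since $\A_K$ is an orthogonal projection, $\phi_j\phi_{j'}^*$ depends only on the variables $z_k$ with $j<k\leq j'$. In particular $a_j=\phi_j\phi_j^*$ is constant. Moreover,
$$
\big\||\phi_{j-1}|^2-|\phi_j|^2\big\|_2^2=\|a_{j-1}\|_2^2+\|a_j\|_2^2-2\|\phi_{j-1}\phi_j^*\|_2^2=0.
$$
So the polar decompositions read $\phi_j(z)=u_j(z)b(z)$, with $b$ independent of $j$. The element $V_j=u_{j-1}u_j^*$ is a partial isometry from the support of $a_j$ onto the support of $a_{j-1}$, and
$$
a_{j-1}V_j=\phi_{j-1}\phi_j^*=V_ja_j.
$$
By uniqueness of the polar decomposition, $V_j$ depends only on $z_j$.

Let $g_0$ be the support of $a_0$, let $g_j=V_1(0)\cdots V_j(0)$, and let $U_j(z_j)=g_{j-1}V_j(z_j)g_j^*$. These are unitaries of $g_0\mathcal Mg_0$ which commute with $a_0$, and
$$
\phi_0\phi_n^*=a_0V_1\cdots V_n=a_0\,U_1(z_1)\cdots U_n(z_n)\,g_n.
$$
On the von Neumann algebra they generate, $\mathrm{Tr}(a_0^2\,\cdot)$ is a faithful normal trace of mass at most $1$. By Lemma \ref{lem:prod}, $\|P_B(\phi_0\phi_n^*)\|_2^2\leq(1-\kappa)^L+\eta$ for some $B$ of cardinality $L$. This is a contradiction.
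\end{proof}

Ramsey's theorem allows us to dispense with the hypothesis of Lemma \ref{lem:stab}.

\begin{lemma}\label{lem:ramsey}
For all integers $a,\ell\geq1$, there is an integer $\nu$ with the following property. Consider $\ell$ families $(f_\alpha)_\alpha$ of functions from $\Sigma^\nu$ to the unit ball of some $L^4(N)$. Assume that each family is indexed by the subsets of $[\nu]$ of some fixed cardinality between $1$ and $a$. Then there are $A,S\subset[\nu]$, with $|A|=a$ and $S\cap\widehat A=\emptyset$, such that every family satisfies
$$
\|P_B\A_S(f_\alpha f_\beta^*)\|_2^2\leq(1-\kappa)^L+3\eta
$$
whenever $\alpha<B<\beta$ are subsets of $A$ and $|B|=L$.
\end{lemma}

\begin{proof}
Let $n,\epsilon$ be as in Lemma \ref{lem:stab}. Put $\delta=\min(\epsilon/6,\eta)$, $G=\lceil1/\delta\rceil$ and $i_0=n\lceil\ell/\delta\rceil$. For each family and all $0\leq i,i'\leq i_0$, consider
\begin{equation}\label{col}
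\|\A_{S_-\cup S_+}(f_\alpha f_\beta^*)\|_2^2\qquad\text{and}\qquad\|P_B\A_{S_-\cup S_+}(f_\alpha f_\beta^*)\|_2^2.
\end{equation}
Here $S_-<\alpha<\beta<S_+$, $|S_-|=i$ and $|S_+|=i'$. In the second quantity we also require $\alpha<B<\beta$ and $|B|=L$. Each quantity is a $[0,1]$-valued function of the union of the sets involved, and this union has a fixed cardinality. By Ramsey's theorem, if $\nu$ is large enough, there is $W\subset[\nu]$ of any prescribed size on whose subsets each of these finitely many functions oscillates by at most $\delta$.

Let $S_{i,i'}$ consist of the first $i$ and the last $i'$ elements of $W$. For each family, fix $\alpha<\beta$ in $W\setminus S_{i_0,i_0}$ and put $e(i,i')=\|\A_{S_{i,i'}}(f_\alpha f_\beta^*)\|_2^2$. This is nonincreasing in $i$ and $i'$. By the pigeonhole principle, there is $i\leq i_0-n$ such that $e(i,i)-e(i+n,i+n)\leq\delta$ for all the families. Let $S=S_{i,i}$, and let $A$ be any subset of $W\setminus S$ of cardinality $a$.

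Fix one family. Inside $W\setminus S$, choose a configuration
$$
\Gamma_0<k_1<\Gamma_1<\dots<k_n<\Gamma_n,
$$
where the $k_j$ are points and each $\Gamma_j$ is an increasing list of $G$ index sets $\alpha$. Let $\phi_j$ be the matrix with entries $(G|\Sigma^S|)^{-1/2}f_\alpha(z)$, whose rows are indexed by $\alpha\in\Gamma_j$ and whose columns are indexed by $(z_k)_{k\in S}$. We view $\phi_j$ as a function of $(z_{k_1},\dots,z_{k_n})$ and absorb the remaining variables into the algebra. By \eqref{entries}, it takes values in the unit ball of $L^4$. Identifying $j$ with $k_j$, we have
$$
\|\A_K(\phi_j\phi_{j'}^*)\|_2^2=\av_{\alpha\in\Gamma_j,\ \beta\in\Gamma_{j'}}\|\A_{S\cup K}(f_\alpha f_\beta^*)\|_2^2.
$$

If $K$ does not meet $(j,j']$, then no point of $K$ lies between $\alpha$ and $\beta$. So each term with $\alpha\neq\beta$ is within $2\delta$ of $e(i,i)$. The terms with $\alpha=\beta$ have total weight at most $\delta$. Thus the average is within $3\delta$ of $e(i,i)$, and Lemma \ref{lem:stab} applies. It provides $B\subset\{k_1,\dots,k_n\}$ with $|B|=L$ and
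$$
\av_{\alpha\in\Gamma_0,\ \beta\in\Gamma_n}\|P_B\A_S(f_\alpha f_\beta^*)\|_2^2\leq(1-\kappa)^L+2\eta.
$$
The second function in \eqref{col} oscillates by at most $\eta$ on $W$, so the lemma follows.
\end{proof}

We call $SQ_q$-space a quotient of a closed subspace of $L^q(N)$, for some tracial von Neumann algebra $N$. The last lemma extracts matricial information in $L^4$ from maps which are only bounded. This is where the assumption $p\neq2$ is used.

\begin{lemma}\label{lem:extract}
Let $2<p,q<\infty$ and $C\geq1$. There are an integer $\mu$ and $c>0$, depending only on $p,q,C$, with the following property. Let $Z$ be a finite set, and let $m_{s,t}$, $0\leq s\leq t\leq\nu$, be scalar matrices indexed by $Z$. Let $\Y$ be an $SQ_q$-space, and assume that $J_s\colon S^p_{Z\times[\mu]}\to\Y$ and $Q_t\colon\Y\to S^p_{Z\times[\mu]}$ satisfy
$$
\|J_s\|\leq1,\qquad\|Q_t\|\leq C,\qquad Q_tJ_s=T_{m_{s,t}}\otimes\Id\quad(s\leq t).
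$$
Then there are a tracial von Neumann algebra $N'$ and elements $g(s,v,z)$ of the unit ball of $L^4(N')$, for $0\leq s\leq\nu$ and $v,z\in Z$, such that
\begin{equation}\label{imp}
\Big|\av_{i,j}c_{ij}\,m_{s_i,t}(v_i,z_j)\Big|\geq\tfrac12\quad\Longrightarrow\quad\big\|[c_{ij}\,g(s_i,v_i,z_j)]_{i,j}\big\|_4\geq c\sqrt{n_1n_2}.
\end{equation}
This holds for all $t$, all $s_i\leq t$, all $v_i,z_j\in Z$ and all unimodular scalars $c_{ij}$, where $i\in[n_1]$ and $j\in[n_2]$.
\end{lemma}

\begin{proof}
We first obtain \eqref{imp} with $q$ in place of $4$. Write $\Y=\Y_1/\Y_0$ with $\Y_1\subset L^q(N)$. By \eqref{khin}, the random matrix $\sum_{a,b\leq\mu}\varepsilon_{ab}e_{ab}$ has norm at most $C_p\mu^{1/2+1/p}$ in $S^p$. Fix $(s,v,z)$. For each choice of signs, lift $J_s(e_{vz}\otimes\sum\varepsilon_{ab}e_{ab})$ to $\Y_1$ with at most twice the norm, and then apply the Rademacher projection. This gives lifts $y_{ab}(s,v,z)\in\Y_1$ of the vectors $J_s(e_{vz}\otimes e_{ab})$ such that
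\begin{equation}\label{lift}
\Big\|\sum_{a,b}\varepsilon_{ab}\,y_{ab}(s,v,z)\Big\|_q\leq C_{p,q}\,\mu^{1/2+1/p}.
\end{equation}

Assume the left side of \eqref{imp}. With independent signs $\varepsilon_{ia}$ and $\varepsilon'_{jb}$, let
$$
x=\sum\varepsilon_{ia}\varepsilon'_{jb}\,x_{ia,jb},\qquad x_{ia,jb}=c_{ij}\,y_{ab}(s_i,v_i,z_j).
$$
The map $Q_t$ sends the class of $x$ to the matrix
$$
\tilde x=\sum\varepsilon_{ia}\varepsilon'_{jb}\,c_{ij}\,m_{s_i,t}(v_i,z_j)\,e_{v_iz_j}\otimes e_{ab}.
$$
Test $\tilde x$ on the vectors $\zeta=\sum\varepsilon_{ia}e_{v_i}\otimes e_a$ and $\zeta'=\sum\varepsilon'_{jb}e_{z_j}\otimes e_b$. The mean of $\langle\tilde x\zeta',\zeta\rangle$ has modulus at least $\mu^2n_1n_2/2$, and the mean of $\|\zeta\|^2\|\zeta'\|^2$ is $\mu^2n_1n_2$. By the Cauchy--Schwarz inequality,
$$
\|x\|_q\geq\frac{\mu\sqrt{n_1n_2}}{2C}.
$$

Applying \eqref{khin} twice, we bound $\|x\|_q$ by $C_q$ times the largest of four norms. These are the column norm and the row norm of the whole family $(x_{ia,jb})$, and the norms of the matrix $[x_{ia,jb}]$ over $N$ and over the opposite algebra $N^{op}$. By \eqref{lift}, \eqref{khin} and the triangle inequality in $L^{q/2}$, the first two are at most $C_{p,q}\mu^{1/2+1/p}\sqrt{n_1n_2}$. Since $p>2$, we can fix $\mu$ so large that neither of them is the largest.

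Let $f(s,v,z)$ be the matrix $[y_{ab}\oplus y_{ab}]_{a,b}$ in $L^q(M_\mu\otimes(N\oplus N^{op}))$. We divide it by a constant depending on $p,q,\mu$ so that it lies in the unit ball. Then, for some $c_1=c_1(p,q,C)>0$,
\begin{equation}\label{inq}
\big\|[c_{ij}f(s_i,v_i,z_j)]\big\|_q\geq c_1\sqrt{n_1n_2}.
\end{equation}

If $q=4$ we are done. Otherwise, by \eqref{entries} and after decreasing $c_1$, we may assume that each $|f(s,v,z)|$ is a finite linear combination of projections of finite trace. For $f=u|f|$ let $f^{(w)}=u|f|^{qw}$, and consider the entire function
$$
\Psi(w)=(n_1n_2)^{-1/2}\big[c_{ij}f^{(w)}(s_i,v_i,z_j)\big].
$$
By \eqref{entries}, $\|\Psi(w)\|_{1/\operatorname{Re}w}\leq1$ for $0\leq\operatorname{Re}w\leq\frac12$. One of the strips $0<\operatorname{Re}w<\frac14$ and $\frac14<\operatorname{Re}w<\frac12$ contains $1/q$. On that strip, the integral form of the three lines theorem \cite[Lemma 4.3.2]{BL} gives
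$$
c_1\leq\|\Psi(1/q)\|_q\leq\Big(\int_{\mathbb R}\|\Psi(\tfrac14+\mathrm iy)\|_4\,d\lambda(y)\Big)^\theta.
$$
The exponent $\theta\in(0,1)$ and the probability measure $\lambda$ depend only on $q$. We let $g(s,v,z)$ be the function $y\mapsto f^{(1/4+\mathrm iy)}(s,v,z)$ in $L^4(\lambda;L^4)$, and we take $c=c_1^{1/\theta}$.
\end{proof}

We can now prove the second main result. We call permuted Schur multiplier a map $x\mapsto wT_m(x)w^*$, where $T_m$ is a unital positive Schur multiplier and $w$ is a permutation matrix. Such a map is a Markov operator, and its adjoint has the same form.

\begin{theorem}\label{th:neg}
\
\begin{enumerate}
\item Let $1<p\neq2<\infty$, $1<q<\infty$ and $C\geq1$. There is a permuted Schur multiplier on a matrix algebra $M_n$ whose action on $S^p_n$ has no loose dilation with constant at most $C$ on any $SQ_q$-space.
\item There is a permuted Schur multiplier $T$ on $B(\ell^2)$ such that, for all $1<p\neq2<\infty$ and $1<q<\infty$, the operator $T\colon S^p\to S^p$ has no loose dilation on any $SQ_q$-space. There is also a Markov operator on the hyperfinite $\mathrm{II}_1$ factor with this property.
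\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1). The dual of an $SQ_q$-space is an $SQ_{q'}$-space, so by taking adjoints we may assume that $p>2$. If $q\leq2$, then $SQ_q$-spaces are $2$-uniformly convex and hence have cotype $2$, with a constant depending only on $q$. The cotype $2$ constant of $S^p_n$ is unbounded, so the identity is an example. From now on $q>2$.

\smallskip
\emph{The operator.} Let $\mu,c$ be given by Lemma \ref{lem:extract}. Choose an integer $K\geq2$ with
\begin{equation}\label{K}
1/K+\sqrt{2/K}<c^4,
\end{equation}
and let $\eta=1/(16K)$. By Lemma \ref{lem:BL}, we can choose $d$ such that $L=\lfloor d/(2C_0K^K)\rfloor$ satisfies $(1-\kappa_d)^L\leq\eta$. Define $a_1=1$ and $a_{j+1}=Ka_j+(K-1)L$, and let $a=a_K$. Then $a\leq K^KL$, so that
\begin{equation}\label{half}
(1-C_0/d)^a\geq\tfrac12.
\end{equation}
Let $\nu$ be given by Lemma \ref{lem:ramsey} for this $a$ and $\ell=\sum_{j\leq K}9^{a_j}$.

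Let $Z=\Sigma^\nu$. On $M_{\nu+1}\otimes B(\ell^2(Z))\otimes M_\mu$, define
$$
T(e_{ss'}\otimes e_{vz}\otimes x)=\delta_{ss'}\,m(v_{s+1},z_{s+1})\,e_{s+1,s+1}\otimes e_{vz}\otimes x,\qquad0\leq s,s'\leq\nu.
$$
When $s=\nu$, the factor $m(\cdot,\cdot)$ is omitted and $s+1$ means $0$. This is a permuted Schur multiplier. For $s\leq t$, the power $T^{t-s}$ maps the $s$-th diagonal block to the $t$-th one, where it acts as $T_{m_{s,t}}\otimes\Id$ with
$$
m_{s,t}(v,z)=\prod_{s<k\leq t}m(v_k,z_k).
$$

Suppose that $T$ has a loose dilation $(J,U,Q)$ with constant at most $C$ on an $SQ_q$-space. Let $J_s$ be the restriction of $U^{-s}J$ to the $s$-th block, and let $Q_t$ be $QU^t$ followed by the compression to the $t$-th block. After rescaling, Lemma \ref{lem:extract} applies and provides elements $g(s,v,z)$.

\smallskip
\emph{A tree of subsets.} Let $j\leq K$, $\iota\in H^{a_j}$ and $\alpha\subset[\nu]$ with $|\alpha|=a_j$. Let $\iota_\alpha\in Z$ carry the letters of $\iota$ on $\alpha$, in order, and $0$ elsewhere. Put
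$$
f_\alpha^\iota(z)=g\big(\min\alpha-1,\ (z-\iota_\alpha)1_{\widehat\alpha},\ z\big),\qquad z\in Z.
$$
We apply Lemma \ref{lem:ramsey} to the $\ell$ families of columns $2^{-1/2}\binom{f_\alpha^\iota}{f_\alpha^{\iota'}}$, for $j\leq K$ and $\iota,\iota'\in H^{a_j}$. We obtain sets $A,S$, with $|A|=a$ and $S\cap\widehat A=\emptyset$, such that
\begin{equation}\label{small}
\big\|P_B\A_S\big(f_\alpha^\iota(f_\beta^{\iota'})^*\big)\big\|_2^2\leq16\eta=1/K
\end{equation}
whenever $\alpha<B<\beta$ are subsets of $A$ with $|\alpha|=|\beta|=a_j$ and $|B|=L$.

Declare $A$ to be the only node of level $K$. Split each node of level $j+1$, in increasing order, into $K$ nodes of level $j$ and cardinality $a_j$, separated by $K-1$ gaps of $L$ points each. Every node consists of consecutive elements of $A$. Between two distinct nodes of the same level there are at least $L$ points of $A$.

Let $\mathcal H$ be the set of $h\in Z$ such that $h_k\in H$ for $k\in A$ and $h_k=0$ for $k\notin A\cup S$. For a node $\alpha$ and $\zeta\in Z$, define the row
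$$
r_\alpha(\zeta)=|\mathcal H|^{-1/2}\Big[\Big(\prod_{k\in A,\ k<\min\alpha}\overline{\chi(\zeta_k,h_k)}\Big)\,g\big(\min\alpha-1,\ \zeta1_{\widehat\alpha},\ \zeta+h\big)\Big]_{h\in\mathcal H}.
$$
Let $\Theta_\alpha=r_\alpha^*r_\alpha$. This is an element of the Hilbert space of $L^2$-valued functions of $\zeta$, and $\|\Theta_\alpha\|_2\leq1$ by \eqref{entries}.

\smallskip
\emph{Nodes on a branch are correlated.} Let $\{t\}=\alpha_1\subset\dots\subset\alpha_K=A$ be a branch, and fix $\zeta$. We use \eqref{imp} with
$$
s_i=\min\alpha_i-1,\qquad v_i=\zeta1_{\widehat{\alpha_i}},\qquad z_h=\zeta+h,\qquad c_{ih}=\prod_{k\in A,\ s_i<k\leq t}\chi(\zeta_k,h_k).
$$
The interval $(s_i,t]$ is contained in $\widehat{\alpha_i}$, so it does not meet $S$. By \eqref{coh} and \eqref{half},
$$
c_{ih}\,m_{s_i,t}(v_i,z_h)=\prod_{k\in A,\ s_i<k\leq t}\chi(\zeta_k,h_k)\,m(\zeta_k,\zeta_k+h_k)\geq\tfrac12.
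$$
The matrix in \eqref{imp}, divided by $|\mathcal H|^{1/2}$, differs from the matrix with rows $r_{\alpha_i}(\zeta)$ only by a unimodular factor in each column. So the latter matrix has $L^4$-norm at least $c\sqrt K$ for every $\zeta$. Consequently,
\begin{equation}\label{branch}
\Big\|\frac1K\sum_{i=1}^K\Theta_{\alpha_i}\Big\|_2\geq c^2.
\end{equation}

\smallskip
\emph{Nodes of the same level are almost orthogonal.} Let $\alpha<\beta$ be two such nodes. Choose $B\subset A$ with $|B|=L$ and $\alpha<B<\beta$. We have $\langle\Theta_\alpha,\Theta_\beta\rangle=\|r_\alpha r_\beta^*\|_2^2$. Every $h\in\mathcal H$ vanishes on $\widehat\alpha\setminus\alpha$ and on $\widehat\beta\setminus\beta$. Hence
$$
r_\alpha r_\beta^*(\zeta)=\av_{h\in\mathcal H}\Big(\prod_{k\in A,\ \min\alpha\leq k<\min\beta}\chi(\zeta_k,h_k)\Big)f_\alpha^{h|_\alpha}(\zeta+h)\,f_\beta^{h|_\beta}(\zeta+h)^*.
$$
Fix $h'=h1_{A\setminus B}$, which determines $\iota=h|_\alpha$ and $\iota'=h|_\beta$. The average over the coordinates of $h$ in $B\cup S$ is a unimodular multiple of
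$$
\big(P_B\A_S(f_\alpha^\iota(f_\beta^{\iota'})^*)\big)(\zeta+h').
$$
By \eqref{small}, translation invariance and the triangle inequality,
\begin{equation}\label{level}
0\leq\langle\Theta_\alpha,\Theta_\beta\rangle\leq1/K.
\end{equation}

\smallskip
\emph{Conclusion.} Choose a branch uniformly at random, and let $i<i'$. Given $\alpha_{i'}$, the node $\alpha_i$ is uniformly distributed over at least $K$ nodes of level $i$. By \eqref{level}, the conditional mean of $\Theta_{\alpha_i}$ has norm at most $\sqrt{2/K}$. So the mean of $\langle\Theta_{\alpha_i},\Theta_{\alpha_{i'}}\rangle$ is at most $\sqrt{2/K}$. Squaring and averaging \eqref{branch}, we get $c^4\leq1/K+\sqrt{2/K}$. This contradicts \eqref{K} and proves (1).

\smallskip
The examples used in (1) form a countable family $T_i\colon M_{n_i}\to M_{n_i}$. They are identities, the operators above for the various $(d,\nu,\mu)$, and their adjoints. Embed $\bigoplus_iM_{n_i}$ block diagonally in $B(\ell^2)$, or unitally in the hyperfinite $\mathrm{II}_1$ factor. Let $T$ be the conditional expectation onto this subalgebra followed by $\bigoplus_iT_i$. On $B(\ell^2)$ this is a permuted Schur multiplier. By restriction and compression, a loose dilation of $T$ would give loose dilations of all the $T_i$ with a common bound on the constants. This proves (2).
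\end{proof}

\begin{remark}
Theorem \ref{th:neg} concerns dilations. We do not claim that its examples violate the scalar inequality of Corollary \ref{cor}. Nor do we determine the best constant in that corollary.
\end{remark}

\section{Multivariable case}\label{sec:multi}

It is shown in \cite{Du} that finitely many absolutely dilatable Schur multipliers can be dilated simultaneously. For loose dilations, no dilatability assumption is needed.

\begin{theorem}\label{th:multi}
Let $1<p<\infty$ and let $T_1,\dots,T_n$ be contractive Schur multipliers on $B(\ell^2(I))$. There exist a tracial von Neumann algebra $N'$, commuting trace preserving $*$-automorphisms $U_1,\dots,U_n$ of $N'$, and maps $J\colon S^p_I\to L^p(N')$ and $Q\colon L^p(N')\to S^p_I$ such that $\|J\|_{cb}\|Q\|_{cb}\leq C_p^n$ and
$$
T_1^{k_1}\cdots T_n^{k_n}=QU_1^{k_1}\cdots U_n^{k_n}J,\qquad k_1,\dots,k_n\geq0.
$$
If $p\neq2$, the bound $C_p^n$ cannot be replaced by one independent of $n$.
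\end{theorem}

\begin{proof}
As in Corollary \ref{cor}, we may assume that the $T_l$ are unital and positive. Let $(\Omega_l,J_l,U_l,Q_l)$ be given by Theorem \ref{th:pos} for $T_l$. By the bimodule property,
$$
J_l(e_{ij})=\phi^l_{ij}\otimes e_{ij},\qquad U_l(f\otimes e_{ij})=U^l_{ij}(f)\otimes e_{ij},\qquad Q_l(f\otimes e_{ij})=Q^l_{ij}(f)\,e_{ij},
$$
for some vectors $\phi^l_{ij}$, operators $U^l_{ij}$ and functionals $Q^l_{ij}$ on $L^p(\Omega_l)$.

Let $N'=L^\infty(\Omega_1\times\dots\times\Omega_n)\overline\otimes B(\ell^2(I))$. We extend $J_l,U_l,Q_l$ by the identity in the other variables. By Fubini's theorem, this preserves their completely bounded norms. Let $J=J_n\cdots J_1$ and $Q=Q_1\cdots Q_n$. On the $(i,j)$ entry, the $U_l$ act on different variables. So they commute, and the dilation formula holds entry by entry.

For the last assertion we may assume that $p>2$. Let $T_k$, $k\leq\nu$, be the multiplier with symbol $m(v_k,z_k)$ on $S^p_{Z\times[\mu]}$, as in the proof of Theorem \ref{th:neg}. The maps $J_s=(U_1\cdots U_s)^{-1}J$ and $Q_t=QU_1\cdots U_t$ satisfy $Q_tJ_s=T_{m_{s,t}}\otimes\Id$ for $s\leq t$. That proof shows that $\|J\|\,\|Q\|$ cannot remain bounded over all choices of $d,\nu,\mu$.
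\end{proof}

\end{document}
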